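\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{\bf On-Line Choice Number of Complete Multipartite Graphs: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chang, Chen, Guo and Huang found a sufficient condition for a complete multipartite graph with
independence number $m$ to be on-line $f$-choosable. We give a short, self-contained proof of
their theorem. Each part carries a vector of weights, and a strategy with three cases is verified
by observing which weights of a single part decrease. The argument yields (1) their theorem, under
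slightly weaker hypotheses, (2) the lemma of Kozik, Micek and Zhu on parts of size at most three,
and (3) the known applications to on-line chromatic-choosability and to $K_{m\star k}$.
\end{abstract}

\section{Introduction}

In on-line list coloring, which goes back to Schauz \cite{Schauz09} and Zhu \cite{Zhu09}, the
lists are disclosed one color at a time, and each color must be dealt with before the next one is
seen.

\begin{definition}
Let $G$ be a graph and let $f$ assign a positive integer to each vertex. Alice and Bob play in
rounds, starting with $G$ uncolored. In each round Alice marks a nonempty set $U$ of uncolored
vertices, and Bob gives a new color to an independent set $I\subseteq U$. Alice wins if some vertex
$v$ is still uncolored after the round in which it is marked for the $f(v)$th time. Bob wins if he
colors all of $G$ without this happening.
\end{definition}

If Bob has a winning strategy, $G$ is \emph{on-line $f$-choosable}. The least constant $f$ for
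which he has one is the \emph{on-line choice number} $\chi_P(G)$. It satisfies
$\chi(G)\leq\chi_\ell(G)\leq\chi_P(G)$, where $\chi$ is the chromatic number and $\chi_\ell$ is the
choice number. Duraj, Gutowski and Kozik \cite{DGK} showed that $\chi_P-\chi_\ell$ is unbounded.
A graph with $\chi_P(G)=\chi(G)$ is \emph{on-line chromatic-choosable}. We write $K_{m\star k}$ for
the complete multipartite graph with $k$ parts of size $m$.

Noel, Reed and Wu \cite{NRW} proved Ohba's conjecture that $\chi_\ell(G)=\chi(G)$ whenever
$|V(G)|\leq 2\chi(G)+1$. The same statement is false for $\chi_P$ \cite{KKLZ}, and Huang, Wong and
Zhu proposed the following substitute.

\begin{conjecture}[\cite{HWZ}]\label{online}
If $|V(G)|\leq 2\chi(G)$, then $\chi_P(G)=\chi(G)$.
\end{conjecture}

The conjecture holds for independence number two \cite{HWZ,KKLZ} and three \cite{KMZ}. Chang,
Chen, Guo and Huang \cite{CCGH} extended the strategies of \cite{KKLZ,KMZ} to complete multipartite
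graphs of any independence number. Their main theorem is Theorem~\ref{ccgh} below. Its proof in
\cite{CCGH}, the only one we know of, compares the coefficients of certain quadratic expressions
and then checks five cases separately, each with subcases. A recent algebraic approach of Sikora
\cite{Sikora} gives $\chi_P(G)=\chi(G)$ for all graphs with
$|V(G)|\leq\chi(G)+2\sqrt{2\chi(G)-2}-2$.

This paper gives a much shorter proof of Theorem~\ref{ccgh}. We keep the framework of
\cite{KMZ,CCGH}: there are two kinds of parts, one kind is kept in an ordered list, and the rest of
a part joins that list when a saturated subset is colored. Three changes shorten the argument.
\begin{enumerate}
\item We never evaluate the bounds of \cite{CCGH}. We split their successive differences into
contributions of single parts, called weights, and ask only which weights decrease. This removes
all the quadratic estimates.
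\item A part is charged only for the weights of the \emph{other} parts. This strengthens the
statement and makes the check for the part just played almost immediate.
\item In the language of Section~\ref{sec:main}, a lower part takes priority over $t$ marked
vertices of an upper part only if its rank is at least $t$, whereas in \cite{CCGH} rank $t-1$ is
enough. (For $m=3$, ours is the order used in \cite{KMZ}.) Partly marked saturated sets, which form
Case (3.3) of \cite{CCGH}, then need no attention. Fully marked parts are handled together with
fully marked saturated sets.
\end{enumerate}
Section~\ref{sec:main} contains the whole proof and uses no earlier result.
Section~\ref{sec:cons} derives the applications.

\section{Main Result}\label{sec:main}

We first fix the notation. Let $m\geq 2$ and let $G$ be a complete multipartite graph. An
\emph{arrangement} of $G$ declares each part to be \emph{upper} or \emph{lower} and puts the parts
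in a linear order $\prec$, subject to the following rules.
\begin{itemize}
\item Every upper part has at least $2$ and at most $m$ vertices.
\item Every lower part has a \emph{rank} in $\{1,\ldots,m-1\}$.
\item The upper parts come first, and the lower parts follow in nonincreasing order of rank.
\end{itemize}
For $0\leq i\leq m-1$, the $i$th \emph{weight} of a part $X$ is
\[
w_i(X)=\begin{cases}
1 & \text{if $X$ is upper and $i=0$,}\\
\max\{1,|X|-i\} & \text{if $X$ is upper and $i\geq 1$,}\\
|X| & \text{if $X$ is lower of rank $r$ and $1\leq i\leq r$,}\\
0 & \text{otherwise.}
\end{cases}
\]
For example, when $m=5$, an upper part of size $5$ has weights $(1,4,3,2,1)$, and a lower part of
size $3$ and rank $2$ has weights $(0,3,3,0,0)$. We put $w_i(\emptyset)=0$. For a set $J$ of
vertices we write $f(J)=\sum_{v\in J}f(v)$, and $\mathbf{1}_J$ is the indicator function of $J$.

The next proposition records how the weights change when a part shrinks.

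\begin{proposition}\label{drop}
Let $I$ be a nonempty subset of a part $X$, let $X'=X-I$, and put $\delta_i=w_i(X)-w_i(X')$. In
each of the following situations all $\delta_i$ are nonnegative, and $\delta_i\geq 1$ for the
indices stated.
\begin{enumerate}
\item[(i)] $X$ is upper, $1\leq y\leq |I|$, and $X'$ is empty or lower of rank $y$: all $i\neq y$.
\item[(ii)] $X$ is lower of rank $r$, and $X'$ is empty or lower of rank $r$: $1\leq i\leq r$.
\item[(iii)] $X$ and $X'$ are both upper: $1\leq i\leq |I|$.
\item[(iv)] $X$ is upper, and $X'$ is lower of size $1$ and rank $m-1$: $0\leq i\leq |I|-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), if $i=0$ or $i>y$, then $w_i(X)\geq 1$ and $w_i(X')=0$. If $1\leq i\leq y$, then
$\delta_i\geq(|X|-i)-|X'|\geq y-i$. Statement (ii) is the definition. In (iii) and (iv) we have
$w_i(X')=\max\{1,|X'|-i\}$ for $i\geq 1$, so $\delta_i$ is nonnegative, and it is positive for
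$1\leq i\leq |X|-2$. Finally, $|X|-2\geq|I|$ and $\delta_0=0$ in (iii), while $|X|-2=|I|-1$ and
$\delta_0=1$ in (iv).
\end{proof}

In the sums below, $W$ ranges over the parts of $G$.

\begin{theorem}\label{main}
Let $G$ be a complete multipartite graph with an arrangement, and let $f$ be an integer-valued
function on $V(G)$ such that
\begin{enumerate}
\item[(A)] $\displaystyle f(J)\geq |J|+\sum_{W\neq Z}\ \sum_{i=0}^{|J|-1}w_i(W)$ for every upper
part $Z$ and nonempty $J\subseteq Z$;
\item[(B)] $\displaystyle f(v)\geq 1+\sum_{W\prec Z}w_r(W)$ for every lower part $Z$, of rank $r$,
and every $v\in Z$.
\end{enumerate}
Then $G$ is on-line $f$-choosable.
\end{theorem}

\begin{proof}
Conditions (A) and (B) force $f(v)\geq 1$ for every vertex $v$. By induction on $|V(G)|$, it is
therefore enough to answer each marked set $U\neq\emptyset$ with a nonempty independent set
$I\subseteq U$ and an arrangement of $G-I$ for which $f-\mathbf{1}_U$ satisfies (A) and (B).

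Call a nonempty subset $Y$ of an upper part \emph{critical} if $Y\subseteq U$ and either $Y$ is the
whole part or (A) holds with equality for $Y$. Let $t$ be the largest number of marked vertices in
an upper part, with $t=0$ if there is no upper part. Bob chooses a part $X$ by the first case below
that applies, and colors $I=U\cap X$. The remainder $X'=X-I$, if nonempty, is placed as described.
The other parts keep their kinds, ranks and order.

\medskip
\noindent{\bf Case 1: there is a critical set.} Let $Y$ be a largest one, let $y=|Y|$, and let $X$
be the part containing $Y$. Make $X'$ the last lower part of rank $y$. (If $X'\neq\emptyset$, then
$y<|X|\leq m$, so this rank is allowed.)

\smallskip
\noindent{\bf Case 2: $U$ meets a lower part of rank at least $t$.} Let $X$ be the first lower part
meeting $U$; its rank is then at least $t$. Give $X'$ the rank and position of $X$.

\smallskip
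\noindent{\bf Case 3: otherwise.} Now $t\geq 1$, since $U$ is nonempty and ranks are positive. Let
$X$ be an upper part with $|U\cap X|=t$. As $X$ is not critical, $X'\neq\emptyset$. If
$|X'|\geq 2$, keep $X'$ upper. If $|X'|=1$, make it the first lower part, with rank $m-1$.

\medskip
Put $\delta_i=w_i(X)-w_i(X')$. Proposition~\ref{drop} applies, with (i) in Case 1, (ii) in Case 2,
and (iii) or (iv) in Case 3. We check the three cases together.

\medskip
\noindent{\bf Upper parts $Z\neq X$.} Let $J\subseteq Z$ with $|J|=j\geq 1$. The left side of (A)
falls by $|J\cap U|$, and the right side falls by $\Delta=\delta_0+\cdots+\delta_{j-1}$. In every
case Proposition~\ref{drop} gives
\[
\Delta\geq\min\{j-1,t\}.
\]
If $J\not\subseteq U$, then $|J\cap U|\leq\min\{j-1,t\}$ and we are done. If $J\subseteq U$, then
$j\leq t$, so $\Delta\geq j-1$ and at most one more unit is needed. When $J$ is not critical, (A)
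was strict for $J$, which supplies that unit. When $J$ is critical, we are in Case 1 with
$j\leq y$, and (i) gives $\Delta\geq j$.

\medskip
\noindent{\bf Lower parts $Z\neq X$.} Let $Z$ have rank $r$. The right side of (B) does not grow,
because $\delta_r\geq 0$ and $X'$ precedes $Z$ only if $X$ did. So suppose that $Z$ meets $U$. Then
$X\prec Z$, and the right side falls by at least $\delta_r$; we need it to fall by at least $1$. We
have $\delta_r\geq 1$ in Case 2 because $r$ is at most the rank of $X$, in Case 3 because $r<t$,
and in Case 1 if $r\neq y$. In Case 1 with $r=y$, the set $X'$ does not precede $Z$, so the right
side loses all of $w_r(X)\geq 1$.

\medskip
\noindent{\bf The remainder $X'$.} None of its vertices is marked. In Case 2, and in Case 3 with
$|X'|\geq 2$, the inequalities required of $X'$ are among those that held for $X$. In Case 3 with
$X'=\{v\}$, the parts before $X'$ are the upper parts $W\neq X$, each with $w_{m-1}(W)=w_0(W)=1$,
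so (B) for $v$ is the old inequality (A) for $\{v\}$. In Case 1, let $v\in X'$. Then $Y\neq X$, so
(A) holds with equality for $Y$. Subtracting this equality from (A) for $Y\cup\{v\}$ gives
$f(v)\geq 1+\sum_{W\neq X}w_y(W)$, which implies (B).
\end{proof}

We now state the theorem of Chang, Chen, Guo and Huang. Let $G$ be a complete multipartite graph
with independence number $m\geq 2$. Distribute its parts among families
$\overline{X}_2,\ldots,\overline{X}_m$ and $\underline{X}_1,\ldots,\underline{X}_{m-1}$, so that
members of $\overline{X}_p$ have exactly $p$ vertices and members of $\underline{X}_p$ have at most
$p$. List the members of $\underline{X}_p$ as $\underline{X}_{p,1},\underline{X}_{p,2},\ldots$, let
$n_p$ be their total number of vertices, and let $u_p=|\overline{X}_p|$. Define
\[
S(j)=\sum_{p=2}^{j}u_p+\sum_{p=j+1}^{m}(p-j)u_p,\qquad
\alpha(1)=\sum_{p=2}^m u_p,\qquad \beta(1)=0,
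\]
and, for $2\leq j\leq m$,
\[
\alpha(j)=\alpha(j-1)+S(j-1),\qquad \beta(j)=\beta(j-1)+\sum_{p=1}^{m-j+1}n_p.
\]

\begin{theorem}[\cite{CCGH}]\label{ccgh}
With this notation, $G$ is on-line $f$-choosable for every $f:V(G)\to\mathbb{N}$ such that
\begin{enumerate}
\item[(R1)] $f(J)\geq\alpha(|J|)+\beta(|J|)$ for every nonempty subset $J$ of a member of
$\overline{X}_2\cup\cdots\cup\overline{X}_m$;
\item[(R2)] $\displaystyle f(v)\geq S(m-j)+\sum_{p<j}n_p+\sum_{q<i}|\underline{X}_{j,q}|+1$ for
every part $\underline{X}_{j,i}$ and every $v\in\underline{X}_{j,i}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let the members of the families $\overline{X}_p$ be upper. Let $\underline{X}_{j,i}$ be lower of
rank $m-j$, and order these parts lexicographically by $(j,i)$. For $r\geq 1$ the weights $w_r$ of
the upper parts add up to $S(r)$, so (R2) is exactly (B). The weights $w_r$ of the lower parts add
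up to $n_1+\cdots+n_{m-r}$, and $\sum_W w_0(W)=\alpha(1)$. Hence
\[
\alpha(j)+\beta(j)=\sum_{W}\ \sum_{r=0}^{j-1}w_r(W).
\]
Every weight of an upper part $Z$ is at least $1$, so the term $W=Z$ is at least $j$. Thus (R1)
implies (A), and Theorem~\ref{main} applies.
\end{proof}

\section{Consequences of Theorem \ref{main}}\label{sec:cons}

For $m=3$, Theorem~\ref{main} contains the key lemma of Kozik, Micek and Zhu
\cite[Lemma 5]{KMZ}. Take their classes $\mathcal{B}$ and $\mathcal{C}$ as the upper parts, and
give $\mathcal{A}$ rank $2$ and $\mathcal{S}$ rank $1$. Then (A) and (B) are precisely their
inequalities. For instance, $w_0(W)+w_1(W)=|W|$ for every part $W$, so for two vertices $u,v$ of an
upper part of size $3$, condition (A) reads $f(u)+f(v)\geq|V(G)|-1$. Condition (R1) asks for one
more.

The following three results are from \cite{CCGH}, apart from the first inequality in
Corollary~\ref{regular}. We show how they are read off from the weights.

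\begin{theorem}\label{chrom}
Let $G$ be a complete multipartite graph with $k_p$ parts of size $p$ for each $p$. If
$k_1\geq\sum_{p\geq 2}\binom{p-1}{2}k_p$, then $\chi_P(G)=\chi(G)$.
\end{theorem}

\begin{proof}
Let $m\geq 2$ bound the sizes of the parts. Make the parts of size $1$ lower of rank $m-1$ and the
others upper, and take $f\equiv\chi(G)$. Every part has $w_{m-1}=1$, so (B) holds. The sum
$w_0+\cdots+w_{j-1}$ equals $j-1$ for a part of size $1$ and is at most $j+\binom{p-1}{2}$ for a
part of size $p\geq 2$. So for $|J|=j$ the right side of (A) is at most
$j\chi(G)-k_1+\sum_{p\geq 2}\binom{p-1}{2}k_p\leq j\chi(G)$.
\end{proof}

For $m\leq 3$, the next corollary is Conjecture~\ref{online}.

\begin{corollary}
If $G$ has independence number $m\geq 2$ and $|V(G)|\leq\frac{m^2-m+2}{m^2-3m+4}\chi(G)$, then
$\chi_P(G)=\chi(G)$.
\end{corollary}

\begin{proof}
Adding edges cannot help Bob, so we may replace $G$ by a complete $\chi(G)$-partite graph with
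$k_p$ parts of size $p$, where $p\leq m$. Put $\rho(p)=\bigl(1+\binom{p-1}{2}\bigr)/(p-1)$, which
is nondecreasing on the integers $p\geq 2$. The hypothesis says that
$\rho(m)(|V(G)|-\chi(G))\leq\chi(G)$. Therefore
\[
\sum_{p\geq 2}\Bigl(1+\binom{p-1}{2}\Bigr)k_p\leq\rho(m)\sum_{p\geq 2}(p-1)k_p\leq\chi(G)
=k_1+\sum_{p\geq 2}k_p,
\]
and Theorem~\ref{chrom} applies.
\end{proof}

\begin{corollary}\label{regular}
Let $m\geq 3$ and $c=m+\frac12-\sqrt{2m-2}$. Then
$\chi_P(K_{m\star k})\leq 1+\lceil c(k-1)\rceil\leq ck$.
\end{corollary}

\begin{proof}
Make every part upper. For each part $W$ and $1\leq j\leq m$, the inequality of arithmetic and
geometric means gives
\[
\frac1j\sum_{i=0}^{j-1}w_i(W)=m+\frac12-\frac j2-\frac{m-1}{j}\leq c.
\]
So the constant function $f\equiv 1+\lceil c(k-1)\rceil$ satisfies (A). If $m=3$, this constant is
$\lfloor 3k/2\rfloor\leq ck$. If $m\geq 4$, then $c\geq 2$, and the constant is less than
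$2+c(k-1)\leq ck$.
\end{proof}

\end{document}
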